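\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate]{label=(\roman*)}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{quest}[thm]{Question}

\newcommand{\del}{\partial}
\newcommand{\delbar}{\bar\partial}
\newcommand{\IC}{\mathbb C}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\IR}{\mathbb R}
\newcommand{\IP}{\mathbb P}
\newcommand{\IT}{\mathbb T}
\newcommand{\ko}{\mathcal O}
\newcommand{\ka}{\mathcal A}
\newcommand{\ke}{\mathcal E}
\newcommand{\kt}{\mathcal T}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Def}{Def}
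\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\divi}{div}

\title[$\del\delbar$-manifolds of Kodaira dimension zero]{$\del\delbar$-manifolds of Kodaira dimension zero: Albanese map, index and obstructed deformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a compact complex manifold satisfying the $\del\delbar$-Lemma. We prove that if $P_1(X)=P_2(X)=1$, then the Albanese map is surjective, has connected fibres and is a submersion outside the canonical divisor. This extends a theorem of Anthes, Cattaneo, Rollenske and Tomassini for trivial canonical bundle.

The existence of a canonical divisor is essential. For every $m\geq 2$ we construct $\del\delbar$-manifolds with canonical bundle of order $m$ whose Albanese map is not surjective, and others whose Kuranishi space has any given singularity type defined over $\IZ$.
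\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

For a compact K\"ahler manifold it matters little whether the canonical bundle is trivial or only torsion. In both cases deformations are unobstructed and the Albanese map is a fibre bundle. Kawamata proved that the Albanese map is surjective with connected fibres as soon as the Kodaira dimension is zero \cite[Thm.~24]{Kaw}. In fact it suffices that the first two plurigenera are $P_1=P_2=1$, by work of Ein--Lazarsfeld, Chen--Hacon and Jiang in the projective case \cite{EL,CH,Jiang} and of Pareschi--Popa--Schnell in the K\"ahler case \cite{PPS}.

Anthes, Cattaneo, Rollenske and Tomassini \cite{ACRT} replaced the K\"ahler condition by the $\del\delbar$-Lemma. For \emph{trivial} canonical bundle they showed that the Albanese map is a submersion with connected fibres and, following \cite{KKP}, that the Kuranishi space is smooth. At the end of \cite[\S2]{ACRT} they ask whether their results on the Albanese map extend to manifolds with $c_1^{BC}(X)=0$, or even with $\kappa(X)=0$. The answer turns out to depend on the following invariant.

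\begin{defin}
The \emph{index} of a compact complex manifold $X$ with $\kappa(X)=0$ is the least $m\geq1$ such that $P_m(X)\neq0$. If $K_X$ is torsion, this is its order.
\end{defin}

In index one the answer is positive. We show that the Albanese map of a $\del\delbar$-manifold with $P_1=P_2=1$ is surjective with connected fibres, and is a submersion outside the canonical divisor (Theorem~\ref{thm: Albanese}). This contains both the statement from \cite{ACRT} and the K\"ahler result of \cite{PPS} just quoted; the latter paper is used in the proof that the fibres are connected. We need only a small part of the $\del\delbar$-Lemma, concerning the single group $H^{n-1}(X,\ko_X)$.

In every other index the answer is negative, even if $K_X$ is torsion and hence $c_1^{BC}(X)=0$. In Section~\ref{sect: construction} we construct $\del\delbar$-fivefolds with $K_X^{\otimes2}\cong\ko_X$, non-surjective Albanese map and arbitrarily large first Betti number. The Tian--Todorov Theorem fails as well. One of these fivefolds is obstructed, and in dimension eight every singularity type defined over $\IZ$ occurs on a Kuranishi space (Section~\ref{sect: deformations}). Theorem~\ref{thm: index} carries these examples over to every index $m\geq2$. So each of the statements
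\begin{itemize}
\item every $\del\delbar$-manifold with $\kappa=0$ and index $m$ has surjective Albanese map,
\item every $\del\delbar$-manifold with canonical bundle of order $m$ is unobstructed,
\end{itemize}
holds if and only if $m=1$.

Unobstructedness is known for torsion canonical bundle in Fujiki's class $\mathcal C$, and for trivial canonical bundle under various weak forms of the $\del\delbar$-Lemma; see \cite{WX,Zhang}. In \cite{Iac} it is also stated for torsion canonical bundle, assuming only that the Fr\"olicher spectral sequence of $X$ itself degenerates at $E_1$. Our examples show that this is not enough: to reduce to the canonical cover, one has to impose the hypothesis on that cover.

Section~\ref{sect: further} also answers, negatively, the question in \cite[\S2]{ACRT} whether the fibre of the Albanese map inherits the $\del\delbar$-Lemma. It ends with two problems that we have not solved.

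\subsection*{Notation}
Manifolds are connected, and a \emph{$\del\delbar$-manifold} is a compact complex manifold satisfying the $\del\delbar$-Lemma. By \cite[5.21]{DGMS} this means that the Fr\"olicher spectral sequence degenerates at $E_1$ and that the Hodge filtration on each $H^k$ is $k$-opposed to its conjugate. We write $\ka^{*,*}(X)$ for the double complex of smooth forms, $\kt_X$ for the tangent sheaf, and $P_m(X)=h^0(X,K_X^{\otimes m})$.

The Albanese map $\alpha\colon X\to\Alb(X)$ is the universal map to a complex torus \cite[\S9]{Ueno}. It is a bimeromorphic invariant, and it embeds the holomorphic $1$-forms of $\Alb(X)$ into the space $H^0(X,d\ko_X)$ of closed holomorphic $1$-forms.

\section{The Albanese map in index one}\label{sect: albanese}

In this section $X$ is a compact complex manifold of dimension $n$. By Stokes' theorem its holomorphic $(n-1)$-forms are closed. We work under the following hypothesis.
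\begin{enumerate}[label=(H)]
\item Every class in $H^{n-1}(X,\ko_X)$ is represented by the conjugate of a holomorphic $(n-1)$-form.
\end{enumerate}
It holds on every $\del\delbar$-manifold, because there every Dolbeault class has a $d$-closed representative. It also holds whenever $h^{0,n-1}(X)=0$.

On $(n,0)$-forms we use the product $\langle\sigma,\sigma'\rangle=i^{n^2}\int_X\sigma\wedge\bar\sigma'$. Up to a constant, this is the $L^2$-product of any Hermitian metric.

\begin{lem}\label{lem: exact}
Assume \textup{(H)}. Let $\varphi\in H^0(X,d\ko_X)$ and let $\sigma$ be a smooth $(n,0)$-form orthogonal to $\varphi\wedge H^0(X,\Omega_X^{n-1})$. If $\bar\varphi\wedge\sigma$ is $\delbar$-closed, then it is $\delbar$-exact.
\end{lem}
\begin{proof}
For every holomorphic $(n-1)$-form $\eta$ we have
\[\int_X\bar\varphi\wedge\sigma\wedge\bar\eta=\pm\int_X\sigma\wedge\overline{\varphi\wedge\eta}=0.\]
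By (H) and Serre duality, the class of $\bar\varphi\wedge\sigma$ in $H^1(X,K_X)$ vanishes.
\end{proof}

The next proof combines the power series argument of Green and Lazarsfeld \cite{GL} (see also \cite[\S4]{CP}) with Ein and Lazarsfeld's idea of multiplying twisted canonical forms \cite{EL}.

\begin{prop}\label{prop: P2}
Assume \textup{(H)}. Let $0\neq\Omega\in H^0(X,K_X)$ and let $N\subset H^0(X,d\ko_X)$ be a subspace such that $\Omega$ is orthogonal to $\varphi\wedge H^0(X,\Omega_X^{n-1})$ for all $\varphi\in N$. Then $\dim N\leq P_2(X)-1$.
\end{prop}
\begin{proof}
Fix a Hermitian metric and let $\mathcal G\colon\ka^{n,1}(X)\to\ka^{n,0}(X)$ be the Green operator followed by $\delbar^*$. Its image is orthogonal to $H^0(X,K_X)$, and $\delbar\mathcal G\beta=\beta$ if $\beta$ is $\delbar$-exact. For $\varphi\in N$ put
\[\sigma_0=\Omega,\qquad\sigma_{k+1}=-\mathcal G(\bar\varphi\wedge\sigma_k).\]
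Every $\sigma_k$ is orthogonal to $\varphi\wedge H^0(X,\Omega_X^{n-1})$, which is a subspace of $H^0(X,K_X)$.

We claim that $\delbar\sigma_{k+1}=-\bar\varphi\wedge\sigma_k$. By Lemma~\ref{lem: exact} it suffices that $\bar\varphi\wedge\sigma_k$ is $\delbar$-closed. This is clear for $k=0$, and for $k>0$ induction gives $\delbar(\bar\varphi\wedge\sigma_k)=\bar\varphi\wedge\bar\varphi\wedge\sigma_{k-1}=0$.

As $\mathcal G$ is bounded on H\"older spaces, $\sigma(\varphi)=\sum_k\sigma_k$ converges for $\varphi$ in a small ball $U\subset N$ around $0$, and it depends holomorphically on $\bar\varphi$. It solves $(\delbar+\bar\varphi\wedge)\sigma(\varphi)=0$, and it is non-zero because its projection to $H^0(X,K_X)$ is $\Omega$. So it is a non-zero holomorphic section of $K_X\otimes L_\varphi$, where $L_\varphi$ is the trivial smooth line bundle with holomorphic structure $\delbar+\bar\varphi$. Since $L_{-\varphi}=L_\varphi^{-1}$, we obtain an antiholomorphic map
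\[U\to\IP\bigl(H^0(X,K_X^{\otimes2})\bigr),\qquad\varphi\mapsto[\sigma(\varphi)\cdot\sigma(-\varphi)].\]
It remains to see that its fibres are countable. The divisor of the product determines the divisor of $\sigma(\varphi)$, and hence $L_\varphi$, up to finitely many choices. The map $H^1(X,\ko_X)\to\Pic(X)$ has countable kernel. Finally $\varphi\mapsto[\bar\varphi]\in H^1(X,\ko_X)$ is injective: if $\bar\varphi=\delbar f$, then $\del\delbar f=0$, so $f$ is constant.
\end{proof}

To prove that the fibres of the Albanese map are connected, we have to compare the plurigenera of $X$ with those of the Stein factorisation. In the K\"ahler case this comes from the positivity of direct images, which is not available here. We use instead that the volume of the fibres is constant.

\begin{lem}\label{lem: volume}
Let $\pi\colon X\to Y$ be a surjective holomorphic map onto a compact complex manifold of dimension $r$. Let $\varphi_1,\dots,\varphi_r$ be closed holomorphic $1$-forms on $Y$ with $\theta=\varphi_1\wedge\dots\wedge\varphi_r\not\equiv0$. Assume that there are $0\neq\Omega\in H^0(X,K_X)$ and $\eta_j\in H^0(X,\Omega_X^{n-1})$ with $\pi^*\varphi_i\wedge\eta_j=\delta_{ij}\Omega$. Then $\divi\Omega\geq\pi^*\divi\theta$. In particular, $P_m(Y)\leq P_m(X)$ for all $m\geq1$.
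\end{lem}
\begin{proof}
Let $Y^\circ\subset Y$ be the complement of the critical values of $\pi$ and of the zeros of $\theta$. It is connected. Over $Y^\circ$, integration along the fibres gives
\[\pi_*(i^{n^2}\Omega\wedge\bar\Omega)=\rho\cdot i^{r^2}\theta\wedge\bar\theta\]
for a smooth real function $\rho$. The form $\beta_j=\pi_*(i^{n^2}\eta_j\wedge\bar\Omega)$ is closed and of type $(r-1,r)$, and $\varphi_i\wedge\beta_j=\delta_{ij}\,\rho\, i^{r^2}\theta\wedge\bar\theta$. Hence
\[\beta_j=\rho\, i^{r^2}\theta_j\wedge\bar\theta,\qquad\text{where }\theta_j=(-1)^{j-1}\textstyle\bigwedge_{i\neq j}\varphi_i.\]
Now $d\beta_j=0$ says that $\del\rho\wedge\theta_j=0$. As this holds for all $j$, we have $\del\rho=0$, and $\rho$ is constant.

On a bounded coordinate ball $U$ around any point of $Y$ write $\theta=h\,dz_1\wedge\dots\wedge dz_r$. The squared $L^2$-norm of the meromorphic $n$-form $\Omega/\pi^*h$ on $\pi^{-1}(U)$ is a constant times the Euclidean volume of $U$. It is finite, so $\Omega/\pi^*h$ is holomorphic. This proves the inequality of divisors. Consequently $f\theta^m\mapsto\pi^*f\cdot\Omega^m$ injects $H^0(Y,K_Y^{\otimes m})$ into $H^0(X,K_X^{\otimes m})$.
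\end{proof}

\begin{thm}\label{thm: Albanese}
Let $X$ be a compact complex manifold satisfying \textup{(H)}, for example a $\del\delbar$-manifold, and assume $P_1(X)\geq1$.
\begin{enumerate}
\item If $x$ is not a base point of $|K_X|$, then the closed holomorphic $1$-forms vanishing at $x$ form a space of dimension at most $P_2(X)-1$. In particular,
\[\dim\Alb(X)-\dim\alpha(X)\leq P_2(X)-1.\]
\item If $P_2(X)=1$, for example if $\kappa(X)=0$, then $\alpha$ is surjective with connected fibres, and it is a submersion outside the unique canonical divisor.
\item If $K_X$ is trivial, then $\alpha$ is a holomorphic fibre bundle whose fibre has trivial canonical bundle.
\end{enumerate}
\end{thm}
\begin{proof}
For (i), choose $0\neq\Omega\in H^0(X,K_X)$ orthogonal to the hyperplane of forms vanishing at $x$. If $\varphi(x)=0$, then $\varphi\wedge H^0(X,\Omega_X^{n-1})$ lies in this hyperplane. So Proposition~\ref{prop: P2} applies.

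In (ii) we have $H^0(X,K_X)=\IC\Omega$. By Proposition~\ref{prop: P2}, the wedge pairing
\[H^0(X,d\ko_X)\times H^0(X,\Omega_X^{n-1})\to\IC\Omega\]
has no kernel on the left. Let $\varphi_1,\dots,\varphi_r$ be a basis of the holomorphic $1$-forms on $A=\Alb(X)$. Then there are holomorphic $(n-1)$-forms $\eta_j$ with
\begin{equation}\label{eq: dual}
\alpha^*\varphi_i\wedge\eta_j=\delta_{ij}\Omega.
\end{equation}
Thus the $\alpha^*\varphi_i$ are linearly independent wherever $\Omega\neq0$. So $\alpha$ is a submersion there, and in particular surjective.

Let $X\to Y_0\to A$ be the Stein factorisation. Being finite over a torus, $Y_0$ has a K\"ahler resolution $Y$. Choose a smooth modification $X'$ of $X$ that maps holomorphically to $Y$. The relations \eqref{eq: dual} pull back to $X'$, so Lemma~\ref{lem: volume} gives $P_1(Y)=P_2(Y)=1$. The map $X'\to\Alb(Y)$ factors through $A$, so $\dim\Alb(Y)\leq r$. Equality holds because $Y$ surjects onto $A$. Hence $b_1(Y)=2\dim Y$.

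By \cite[Thm.~B]{PPS}, a compact K\"ahler manifold with $b_1=2\dim$ and $P_1=P_2=1$ is bimeromorphic to a torus. Let $A'$ be this torus for $Y$. Meromorphic maps from a manifold to a torus are holomorphic, so $\alpha$ factors as $X\to A'\to A$. The universal property of $\alpha$ provides a section of $A'\to A$. Therefore the finite map $Y_0\to A$ has degree one and is an isomorphism.

In (iii), write $\eta_j=v_j\lrcorner\,\Omega$ with holomorphic vector fields $v_j$. By \eqref{eq: dual} they lift the coordinate vector fields of $A$, so their flows trivialise $\alpha$ locally. The last claim follows by adjunction.
\end{proof}

\begin{cor}\label{cor: b1}
Let $X$ be a $\del\delbar$-manifold of dimension $n$ with $P_1(X)\geq1$. Then $b_1(X)\leq2(n+P_2(X)-1)$. If $P_2(X)=1$, then equality holds if and only if $X$ is bimeromorphic to a complex torus.
\end{cor}
\begin{proof}
We have $b_1(X)=2h^0(X,d\ko_X)=2\dim\Alb(X)$. Apply (i) and (ii).
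\end{proof}

\section{Manifolds with canonical bundle of order two}\label{sect: construction}

We start from twistor families of tori, which go back to Blanchard, Calabi and Sommese; see \cite{Cat,Fei} for modern accounts. Their relative canonical bundle is negative, so it can cancel the canonical bundle of the base. We then suspend an automorphism of infinite order over an elliptic curve, as in the deformed Nakamura manifolds \cite{AK} and in \cite{Mag}. As for the manifolds of Inoue and Oeljeklaus--Toma \cite{OT}, the automorphism comes from a unit in a number field. The new point is to choose it so that all the cohomology in which the twistor variation is visible disappears.

\subsection{The construction}
Fix $s\geq1$. The polynomial $t^{2s+1}-t+1$ is irreducible with full symmetric Galois group. Indeed, $t\mapsto-t$ turns it into $-(t^{2s+1}-t-1)$, for which see \cite{Osada}. Its roots are one real number $\lambda_0<-1$ and $s$ conjugate pairs $\lambda_j,\bar\lambda_j$. Their product is $-1$. Below, $\lambda$ runs through all the roots.

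\begin{lem}\label{lem: units}
If $\mu=\prod_\lambda\lambda^{k_\lambda}$ with $k_\lambda\in\IZ$ is a root of unity, then all $k_\lambda$ are equal to one integer $k$, and $\mu=(-1)^k$.
\end{lem}
\begin{proof}
Suppose $k_\lambda\neq k_{\lambda'}$. Dividing $\mu$ by its image under the transposition of $\lambda$ and $\lambda'$ shows that $\lambda/\lambda'$ is a root of unity. By the Galois action the same holds for any two roots. So all roots have the same absolute value, which must be $1$. This contradicts $\lambda_0<-1$.
\end{proof}

Let $\IZ[u]=\IZ[t]/(t^{2s+1}-t+1)$, let $\Lambda=\IZ[u]^2$, and let $T=\Lambda_\IR/\Lambda$. The unit $u$ acts on the real torus $T$ by multiplication. Applying $u\mapsto\lambda$ to the two components defines $\IR$-linear functions $x_\lambda,y_\lambda\colon\Lambda_\IR\to\IC$. They form a basis of all such functions, their conjugates are $x_{\bar\lambda},y_{\bar\lambda}$, and $u^*$ multiplies them by $\lambda$.

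Put $P=\prod_\lambda\IP^1$. For $z\in P$ let $\omega_\lambda=dx_\lambda+z_\lambda\,dy_\lambda$, with the obvious change of chart at $z_\lambda=\infty$. If $z_\lambda\neq\overline{z_{\bar\lambda}}$ for all $\lambda$, then $\omega_\lambda$ and $\overline{\omega_{\bar\lambda}}$ span the same space as $dx_\lambda$ and $dy_\lambda$. In this case the $\omega_\lambda$ are the $(1,0)$-forms of a $u$-invariant complex structure on $T$.

\begin{defin}
An \emph{admissible base} is a projective manifold $B$ with morphisms $f_1,\dots,f_s\colon B\to\IP^1$ such that $K_B\cong\bigotimes_jf_j^*\ko(2)$. Its \emph{period map} $\Phi\colon B\to P$ is given by
\[\Phi_{\lambda_0}=i,\qquad\Phi_{\lambda_j}=f_j,\qquad\Phi_{\bar\lambda_j}=-1/f_j.\]
\end{defin}

The antipodal map $z\mapsto-1/\bar z$ has no fixed point, so $z=\Phi(b)$ satisfies the condition above for every $b\in B$. We give $Y=B\times T$ the complex structure whose $(1,0)$-forms are spanned by those of $B$ and by the $\omega_\lambda=dx_\lambda+\Phi_\lambda\,dy_\lambda$. It is integrable, since the functions $x_\lambda+\Phi_\lambda y_\lambda$ complete holomorphic coordinates on $B$ to holomorphic coordinates on $Y$. Both $u$ and the translations of $T$ act holomorphically on $Y$.

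Finally, fix a transcendental number $\tau$ with $0<|\tau|<1$ and put
\[X=(\IC^*\times Y)/\langle\gamma\rangle,\qquad\gamma(w,y)=(\tau w,uy).\]
With $E=\IC^*/\tau^\IZ$ and $S=E\times B$, the projection $\pi\colon X\to S$ is a smooth family of complex tori of dimension $2s+1$.

\subsection{Cohomology and the Albanese map}
For $a\in\IC^*$ let $L_a$ be the line bundle on $E$ whose sections are the functions with $h(\tau w)=a\,h(w)$. Every line bundle of degree zero arises in this way, and $L_a$ is trivial if and only if $a\in\tau^\IZ$. We write $L_a$ also for the pullback to $X$, and we put $\varepsilon=L_{-1}$.

Let $\ke$ be $\Omega_X^p$ or $\kt_X$. The Dolbeault complex of $\ke\otimes L_a$ consists of the forms $\beta$ on $\IC^*\times Y$, with values in the corresponding bundle, such that $\gamma^*\beta=a\beta$. Let $C(\ke,a)$ be the subcomplex of $T$-invariant forms. Its elements are built from the following pieces:
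\begin{itemize}
\item forms and vector fields on $\IC^*\times B$, which $u^*$ fixes;
\item the forms $\omega_\lambda$ and $\overline{\omega_{\bar\lambda}}$, which $u^*$ multiplies by $\lambda$;
\item the vertical $(1,0)$-vectors $e_\lambda$ dual to the $\omega_\lambda$, which $u^*$ multiplies by $\lambda^{-1}$.
\end{itemize}
So $C(\ke,a)$ is a finite direct sum of eigencomplexes $C(\ke,a)_\mu$ of $u^*$, where each eigenvalue $\mu$ is a monomial in the roots.

\begin{lem}\label{lem: invariant}
\leavevmode
\begin{enumerate}
\item The complex $C(\ke,a)$ computes $H^*(X,\ke\otimes L_a)$.
\item The summand $C(\ke,a)_\mu$ is acyclic unless $a/\mu\in\tau^\IZ$. In particular, $C(\ke,1)_1$ computes $H^*(X,\ke)$.
\item If $L_a$ is torsion and different from $\ko$ and $\varepsilon$, then $H^*(X,\ke\otimes L_a)=0$.
\end{enumerate}
\end{lem}
\begin{proof}
For (i), note that both $C(\ke,a)$ and the Dolbeault complex are the global sections of complexes of fine sheaves on $S$. So it suffices to compare them over a small ball $U\subset S$. There $T$ acts on $\pi^{-1}(U)$, and $\ke\otimes L_a$ has an equivariant filtration whose quotients are pulled back from $U$. By the five lemma we only need to treat the structure sheaf.

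Averaging over $T$ is a chain projection onto the invariant forms. We have to show that it induces the identity on $H^q(\pi^{-1}(U),\ko)=H^0(U,R^q\pi_*\ko)$. This holds because $R^q\pi_*\ko$ is locally free and compatible with base change, and averaging is the identity on the cohomology of each fibre.

For (ii), let $\IC^*$ act on the coordinate $w$. This action commutes with $\gamma$, $u$ and $T$. It induces a holomorphic representation on the finite-dimensional space $H^*(X,\ke\otimes L_a)$, so the element $\tau$ acts there with eigenvalues in $\tau^\IZ$. On the other hand, $\gamma^*=\tau^*u^*$ shows that $\tau$ acts on $C(\ke,a)_\mu$ as the scalar $a/\mu$. This proves the first claim. The second follows because $\mu$ is algebraic and $\tau$ is not.

In (iii), non-vanishing would give $L_a\cong L_\mu$ for some eigenvalue $\mu$. Then a power of $\mu$ lies in $\tau^\IZ$, so $\mu$ is a root of unity. By Lemma~\ref{lem: units} we get $\mu=\pm1$.
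\end{proof}

\begin{thm}\label{thm: construction}
Let $B$ be an admissible base. Then $X$ is a $\del\delbar$-manifold of dimension $\dim B+2s+2$, and $K_X\cong\varepsilon$ has order two. Its Albanese map is the composition
\[X\xrightarrow{\ \pi\ }E\times B\longrightarrow E\times\Alb(B).\]
\end{thm}
\begin{proof}
The relative cotangent bundle of $Y\to B$ is the pullback of $\bigoplus_\lambda\Phi_\lambda^*\ko(-1)$. Its determinant is $\bigotimes_jf_j^*\ko(-2)\cong K_B^{-1}$, so $Y$ has a holomorphic volume form $\Omega_Y$. The automorphism $u$ multiplies $\Omega_Y$ by $\prod_\lambda\lambda=-1$. Hence $\gamma^*$ changes the sign of $w^{-1}dw\wedge\Omega_Y$, and $K_X\cong\varepsilon$. This bundle is non-trivial because $X\to E$ has connected fibres.

The eigenvalues on $C(\Omega_X^p,1)$ are the products $\prod_\lambda\lambda^{k_\lambda}$ with $0\leq k_\lambda\leq2$. By Lemma~\ref{lem: units}, such a product equals $1$ only if all $k_\lambda$ are $0$ or all are $2$. Therefore
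\[\bigoplus_pC(\Omega_X^p,1)_1=\ka^{*,*}(S)\oplus\ka^{*,*}(S)\wedge\vartheta,\]
where $\vartheta$ is a constant volume form on $T$. The form $\vartheta$ is real, closed and of type $(2s+1,2s+1)$. So this is a conjugation-invariant double subcomplex of $\ka^{*,*}(X)$, and it satisfies the $\del\delbar$-Lemma because $S$ is projective.

By Lemma~\ref{lem: invariant}, its inclusion is an isomorphism on Dolbeault cohomology. It thus identifies the Fr\"olicher spectral sequences and the Hodge filtrations, compatibly with conjugation. Hence $X$ is a $\del\delbar$-manifold.

We also see that $\pi^*$ is an isomorphism on $H^{1,0}$. As $\pi$ has connected fibres, it is surjective on $H_1(-,\IZ)$. So $\Alb(X)=\Alb(S)$.
\end{proof}

\begin{exam}\label{ex: hyperelliptic}
Let $B$ be a hyperelliptic curve of odd genus $g\geq3$. Let $f_1$ be the double cover of $\IP^1$ followed by a self-map of $\IP^1$ of degree $(g-1)/2$. Then $K_B\cong f_1^*\ko(2)$, so $B$ is admissible with $s=1$. The resulting $\del\delbar$-fivefold has $P_1=0$, $P_2=1$ and $b_1=2g+2$. Its Albanese image is the surface $E\times B$ in a torus of dimension $g+1$.

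Thus Theorem~\ref{thm: Albanese} and Corollary~\ref{cor: b1} need the assumption $P_1\geq1$. Hypothesis (H) cannot be dropped either, since $Y$ has trivial canonical bundle and maps onto $B$.
\end{exam}

\begin{exam}
Let $E_1,E_2$ be elliptic curves with double covers $E_j\to\IP^1$. Let $B$ be the double cover of $E_1\times E_2$ branched along a smooth member of the pullback of $\ko(4,4)$. Then $B$ is admissible with $s=2$, and $\Alb(B)=E_1\times E_2$. In this case the Albanese map of $X$ is surjective, but its general fibre is disconnected.
\end{exam}

\begin{rem}
In both examples the canonical double cover of $X$ is not a $\del\delbar$-manifold, by Theorem~\ref{thm: Albanese}. It was shown in \cite{HZ} that the $\del\delbar$-Lemma need not persist with coefficients in a unitary flat bundle. Here this already happens for a line bundle of order two.
\end{rem}

\section{Obstructed deformations}\label{sect: deformations}

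We work with functors on local Artin $\IC$-algebras; see \cite{Man,Ser} for the facts recalled here. Consider a morphism of deformation functors that is compatible with complete obstruction theories and injective on obstruction spaces. If its target is smooth, then so is its source. If it is surjective on tangent spaces, then it is a smooth morphism.

Two germs have the same \emph{singularity type} if they become isomorphic after multiplication with smooth germs. Smooth morphisms of functors preserve the singularity type of the Kuranishi space.

For a holomorphic map $g\colon M\to M'$, let $\Def(M,g)$ be the functor of deformations of $M$ and $g$ with $M'$ fixed. Its tangent and obstruction spaces are $\mathbb H^1$ and $\mathbb H^2$ of the complex $\IT_g=[\kt_M\to g^*\kt_{M'}]$, placed in degrees $0$ and $1$.

\subsection{Reduction to the period map}
We keep the notation of Section~\ref{sect: construction} and regard $\Phi$ also as a map on $S=E\times B$.

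\begin{prop}\label{prop: period}
There is an isomorphism $\Def(X)\cong\Def(S,\Phi)$.
\end{prop}
\begin{proof}
The complex $\mathfrak l=C(\kt_X,1)_1$ is a dg Lie subalgebra of the Kodaira--Spencer algebra $\ka^{0,*}(X,\kt_X)$, because it is defined by invariance under automorphisms. The inclusion is a quasi-isomorphism by Lemma~\ref{lem: invariant}, so $\mathfrak l$ controls $\Def(X)$.

The eigenvalues on $C(\kt_X,1)$ are $\prod_{\lambda\in I}\lambda$ for horizontal vectors and $(\lambda')^{-1}\prod_{\lambda\in I}\lambda$ for the vector $e_{\lambda'}$. Here $I$ is a set of roots. By Lemma~\ref{lem: units} these equal $1$ only for $I=\emptyset$ and $I=\{\lambda'\}$, respectively. Hence $\mathfrak l^0=\ka^{0,0}(S,\kt_S)$, lifted horizontally. For an Artin algebra $(R,\mathfrak m)$, an element of $\mathfrak l^1\otimes\mathfrak m$ has the form
\[\xi+\sum_\lambda\psi_\lambda\,\overline{\omega_{\bar\lambda}}\otimes e_\lambda,\qquad\xi\in\ka^{0,1}(S,\kt_S)\otimes\mathfrak m,\]
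where the $\psi_\lambda$ are locally smooth $\mathfrak m$-valued functions on $S$.

Such an element defines an almost complex structure over $R$. Its $(1,0)$-forms are spanned by the $(1,0)$-forms of $\xi$ on $S$ and by the forms $\omega_\lambda+\psi_\lambda\overline{\omega_{\bar\lambda}}$. The latter are unit multiples of $dx_\lambda+\Phi_\lambda^R\,dy_\lambda$ for unique functions $\Phi^R_\lambda$. This sets up a bijection between the tuples $(\psi_\lambda)$ and the $C^\infty$-deformations $\Phi^R$ of $\Phi$ over $R$.

The Maurer--Cartan equation says that these forms generate a differential ideal. We have
\[d(dx_\lambda+\Phi_\lambda^R\,dy_\lambda)=d\Phi_\lambda^R\wedge dy_\lambda.\]
So the equation holds if and only if $\xi$ is integrable and every $d\Phi_\lambda^R$ is of type $(1,0)$ for $\xi$, that is, $\Phi^R$ is holomorphic. Horizontal vector fields leave $dx_\lambda$ and $dy_\lambda$ invariant, so the gauge group $\exp(\mathfrak l^0\otimes\mathfrak m)$ acts by pulling back $\xi$ and $\Phi^R$ simultaneously. The quotient is $\Def(S,\Phi)$.
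\end{proof}

\begin{cor}\label{cor: reduction}
If $\Def(B,\Phi)$ is singular, then so is $\Def(X)$. If $H^1(B,\ko_B)=0$ and $H^0(B,\kt_B)=0$, then the two have the same singularity type.
\end{cor}
\begin{proof}
The complex controlling $\Def(S,\Phi)$ is $(\kt_E\boxtimes\ko_B)\oplus(\ko_E\boxtimes\IT_\Phi)$, where $\IT_\Phi$ is taken on $B$. By the K\"unneth formula,
\[\Def(E)\times\Def(B,\Phi)\to\Def(S,\Phi)\]
is injective on obstruction spaces. On tangent spaces its cokernel is the sum of $H^0(\kt_E)\otimes H^1(\ko_B)$ and $H^1(\ko_E)\otimes\mathbb H^0(\IT_\Phi)$, and $\mathbb H^0(\IT_\Phi)\subset H^0(\kt_B)$.
\end{proof}

\begin{exam}\label{ex: genus four}
Let $B$ be a canonical curve of genus four on a quadric cone, and let $f_1$ be the map of degree three given by the ruling. Then $f_1^*\ko(2)\cong K_B$, so $B$ is admissible with $s=1$.

The differential of $\Phi$ is the map $(0,df_1,df_1)\colon\kt_B\to\ko_B\oplus K_B\oplus K_B$. Its cokernel is the sum of $\ko_B$, of $K_B$ and of a torsion sheaf of length $12$. So the tangent space of $\Def(B,\Phi)$ has dimension $1+4+12=17$.

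On the other hand, $\Def(B,\Phi)$ is a germ of the relative space of maps to $P$ over the $9$-dimensional Kuranishi space of $B$. A nearby map consists of a constant and two maps of degree three to $\IP^1$. A non-hyperelliptic curve of genus four has at most two pencils of degree three. Hence $\dim\Def(B,\Phi)\leq9+1+3+3=16$, and $\Def(B,\Phi)$ is singular.

By Corollary~\ref{cor: reduction}, the fivefold $X$ is obstructed. Its Albanese map is not surjective either.
\end{exam}

\subsection{Murphy's Law}
A singularity type is \emph{defined over $\IZ$} if it is that of the origin in a subscheme of some $\IC^N$ cut out by integer polynomials. Vakil proved that each such type occurs as $\Def(Z)$ for a smooth projective surface $Z$ with very ample canonical bundle and $H^1(Z,\ko_Z)=0$ \cite[Thm.~1.1 and \S4]{Vakil}. We follow his method of linking deformation problems by smooth morphisms.

\begin{thm}\label{thm: Murphy}
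Every singularity type defined over $\IZ$ occurs as the Kuranishi space of a $\del\delbar$-manifold of dimension eight with canonical bundle of order two.
\end{thm}
\begin{proof}
Let $Z$ be a surface as above. By Theorem~\ref{thm: construction} and Corollary~\ref{cor: reduction}, it suffices to find an admissible surface $B$ with $s=2$ and $H^1(\ko_B)=H^0(\kt_B)=0$, such that $\Def(B,\Phi)$ has the singularity type of $\Def(Z)$.

\emph{Step 1: two pencils.} Choose two general pencils in $|2K_Z|$ and let $Z'$ be the blow-up of their base points. We obtain a morphism $g=(g_1,g_2)\colon Z'\to Q=\IP^1\times\IP^1$.

This morphism is finite. Each exceptional curve is mapped isomorphically by $g_1$ or $g_2$. Any other contracted curve gives a curve $C\subset Z$ that lies in a member of each pencil. By ampleness, $C$ contains a base point of the second pencil. By generality, the member of the first pencil through that point is smooth, so it equals $C$. Then $C$ belongs to both pencils, but two general pencils have no common member.

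Let $(Z'_R,g_R)$ be a deformation over an Artin algebra $R$. The exceptional curves extend and can be blown down (see \cite[\S3]{Vakil}), which gives a deformation $Z_R$ of $Z$. Since $H^1(\ko_{Z'})=0$, a line bundle on $Z'$ has at most one extension to $Z'_R$. So each $g_{j,R}$ is defined by two sections of $K_{Z_R/R}^{\otimes2}$, and $Z'_R$ is the blow-up of the two base schemes. Conversely, such sections define a deformation of $(Z',g)$. They lift along every extension of $Z_R$, because $H^1(Z,K_Z^{\otimes2})=0$. Hence $\Def(Z',g)\to\Def(Z)$ is smooth.

\emph{Step 2: a double cover.} Put $M=g^*\ko(2k,2k)\otimes K_{Z'}^{-1}$. As $g$ is finite, for $k\gg0$ the bundle $M$ is very ample and
\[H^1(M^{2})=H^1(M^{-1})=H^1(\kt_{Z'}\otimes M^{-1})=H^0(g^*\kt_Q\otimes M^{-1})=0.\]
Let $\rho\colon B\to Z'$ be the double cover branched along a smooth divisor $\Delta\in|M^2|$, and put $\tilde g=g\circ\rho$. Then $K_B=\tilde g^*\ko(2k,2k)$ is ample, so $H^0(\kt_B)=0$. We also have $H^1(\ko_B)=0$.

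The bundle $M$ extends uniquely to every deformation of $(Z',g)$, and the sections of $M^2$ lift. So the functor $\Def(Z',g,\Delta)$, which also deforms $\Delta$, is smooth over $\Def(Z',g)$. This functor describes the deformations of $(B,\tilde g)$ to which the covering involution extends. It is controlled by the first summand of the eigenspace decomposition
\[\rho_*\IT_{\tilde g}=[\kt_{Z'}(-\log\Delta)\to g^*\kt_Q]\ \oplus\ [\kt_{Z'}\otimes M^{-1}\to g^*\kt_Q\otimes M^{-1}].\]
The second summand has $\mathbb H^1=0$. Therefore $\Def(Z',g,\Delta)\to\Def(B,\tilde g)$ is smooth.

\emph{Step 3: the period map.} The components $\tilde g_1,\tilde g_2$ of $\tilde g$ have connected fibres, since a general fibre of $g_j$ is connected and meets $\Delta$ transversally. Choose $c\colon\IP^1\to\IP^1$ of degree $k$ with simple ramification, such that its ramification points are regular values of $\tilde g_1$ and $\tilde g_2$. With $f_j=c\circ\tilde g_j$ the surface $B$ is admissible. Its period map is $\Phi=\Psi\circ\tilde g$, where
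\[\Psi\colon Q\to P,\qquad\Psi(t_1,t_2)=\bigl(i,\,c(t_1),\,-1/c(t_1),\,c(t_2),\,-1/c(t_2)\bigr).\]
The cokernel of $d\Psi$ is
\[\mathcal N=\ko_Q\oplus\mathrm{pr}_1^*\mathcal N_0\oplus\mathrm{pr}_2^*\mathcal N_0,\qquad\mathcal N_0=\ko_{\IP^1}(2k)\oplus\ko_\Sigma,\]
where $\Sigma$ is the reduced ramification divisor of $c$. Since $\tilde g$ is flat, there is an exact sequence
\[\mathbb H^1(\IT_{\tilde g})\to\mathbb H^1(\IT_\Phi)\to H^0(B,\tilde g^*\mathcal N)\to\mathbb H^2(\IT_{\tilde g})\to\mathbb H^2(\IT_\Phi).\]
We have $\tilde g_{j*}\ko_B=\ko_{\IP^1}$, and the fibres of $\tilde g_j$ over $\Sigma$ are smooth and connected. Hence $H^0(B,\tilde g^*\mathcal N)=H^0(Q,\mathcal N)$. This space is a quotient of $H^0(Q,\Psi^*\kt_P)$, because $H^1(\kt_Q)=0$. It follows that
\[\mathbb H^1(\IT_{\tilde g})\oplus H^0(Q,\Psi^*\kt_P)\to\mathbb H^1(\IT_\Phi)\]
is surjective and that $\mathbb H^2(\IT_{\tilde g})\to\mathbb H^2(\IT_\Phi)$ is injective.

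The germ $\mathcal H$ at $\Psi$ of the space of maps $Q\to P$ is smooth, as $H^1(Q,\Psi^*\kt_P)=0$. So composition of maps is a smooth morphism $\Def(B,\tilde g)\times\mathcal H\to\Def(B,\Phi)$. Together with the first two steps, this shows that $\Def(B,\Phi)$ and $\Def(Z)$ have the same singularity type.
\end{proof}

\section{Further examples and questions}\label{sect: further}

\subsection{Arbitrary index}
We now change the order of the canonical bundle by passing to a flat bundle of projective Calabi--Yau manifolds over $X$.

\begin{thm}\label{thm: index}
Let $m\geq2$. Among the $\del\delbar$-manifolds whose canonical bundle has order exactly $m$ there are
\begin{enumerate}
\item manifolds of dimension $m+3$ with non-surjective Albanese map and arbitrarily large first Betti number;
\item an obstructed manifold of dimension $m+3$ with non-surjective Albanese map;
\item manifolds of dimension $m+6$ whose Kuranishi space has any given singularity type defined over $\IZ$.
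\end{enumerate}
\end{thm}
\begin{proof}
For $m=2$ these are Examples~\ref{ex: hyperelliptic} and~\ref{ex: genus four} and Theorem~\ref{thm: Murphy}. Let $X$ be one of those manifolds and let $m\geq3$.

Suppose a finite cyclic group $G$ acts on a projective manifold $F$ with trivial canonical bundle. A surjection $\pi_1(E)\to G$ defines a flat $F$-bundle $X_F\to X$. It also identifies the characters $\chi$ of $G$ with the elements $N_\chi$ of a cyclic subgroup of $\Pic^0(E)$, and every cyclic subgroup of order $|G|$ can be obtained. Let $\chi_0$ be the character of $H^0(F,K_F)$, so that $K_{X_F}=\varepsilon\otimes N_{\chi_0}$. We will arrange that $\dim F=m-2$ and that
\begin{enumerate}[label=(\alph*)]
\item $\varepsilon\otimes N_{\chi_0}$ has order $m$;
\item $N_\chi\neq\varepsilon$ for every $\chi$ occurring in $H^*(F,\IC)$;
\item $N_\chi\notin\{\ko,\varepsilon\}$ for every $\chi$ occurring in $H^1(\ko_F)\oplus H^0(\kt_F)$.
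\end{enumerate}

Assume this. For a $G$-equivariant bundle $\mathcal F$ on $F$, the K\"unneth formula on the $G$-cover of $X_F$ gives
\[H^*(X_F,\ke\boxtimes\mathcal F)=\bigoplus_\chi H^*(X,\ke\otimes N_\chi)\otimes H^*(F,\mathcal F)_\chi.\]
By (b) and Lemma~\ref{lem: invariant}(iii), the map $\ka^{*,*}(X)\otimes\ka^{*,*}(F)^G\to\ka^{*,*}(X_F)$ is an isomorphism on Dolbeault cohomology. Hence $X_F$ is a $\del\delbar$-manifold, with $b_1(X_F)\geq b_1(X)$. If the Albanese map of $X$ is not surjective, then the image of $X_F$ in $\Alb(X)$ is not a torus, so the Albanese map of $X_F$ is not surjective either.

By (c) the same formula gives $H^1(\kt_{X_F})=H^1(\kt_X)\oplus H^1(\kt_F)^G$, and it exhibits $H^2(\kt_X)\oplus H^2(\kt_F)^G$ as a summand of $H^2(\kt_{X_F})$. So $\Def(X)\times\Def(F)^G\to\Def(X_F)$ is smooth. The second factor is smooth by the Tian--Todorov Theorem, so $\Def(X_F)$ and $\Def(X)$ have the same singularity type. It remains to find $F$.

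If $m$ is even, let $F\subset\IP^{m-1}$ be the Fermat hypersurface of degree $m$, with $G=\mu_m$ scaling the first coordinate. Choose a cyclic subgroup of $\Pic^0(E)$ of order $m$ that does not contain $\varepsilon$. Then (b) is clear, (a) holds because $\chi_0$ is faithful, and the spaces in (c) vanish.

If $m$ is odd, take
\[F=\{y^2+x^m+z_1^{2m}+\dots+z_{m-2}^{2m}=0\}\subset\IP(m,2,1,\dots,1).\]
This hypersurface avoids the two singular points of the ambient space. It is smooth, with trivial canonical bundle by adjunction. Let $G=\mu_2\times\mu_m$ scale $y$ and $x$, and choose a cyclic subgroup of order $2m$ that contains $\varepsilon$. Then $\varepsilon$ corresponds to the sign character of $\mu_2$. As $\chi_0$ is faithful, (a) holds.

The quotient $F/\mu_m$ is $\IP(m,1,\dots,1)$, and $\mu_2$ acts trivially on its cohomology. This gives (b). For $m\geq5$ the spaces in (c) vanish by the Lefschetz theorem. For $m=3$ the curve $F$ is elliptic and $G$ acts on them through characters of order six.
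\end{proof}

\subsection{The fibre of the Albanese map}
Submanifolds of $\del\delbar$-manifolds need not satisfy the $\del\delbar$-Lemma \cite{LR}. The following example shows that this can happen for the fibre in Theorem~\ref{thm: Albanese}(iii). It is built from an orbifold studied by Sferruzza and Tomassini \cite{ST}.

\begin{exam}
Let $I$ be the Iwasawa manifold. Its Dolbeault cohomology is computed by the algebra generated by the invariant holomorphic forms $\omega_1,\omega_2,\omega_3$ and their conjugates, where $d\omega_1=d\omega_2=0$ and $d\omega_3=-\omega_{12}$. The automorphism $(z_1,z_2,z_3)\mapsto(iz_1,iz_2,-z_3)$ has order four and preserves the volume form $\omega_{123}$.

Among the monomials it fixes, the four forms
\[\omega_3\wedge\bar\omega_3,\qquad\omega_{12}\wedge\bar\omega_3,\qquad\omega_3\wedge\bar\omega_{12},\qquad\omega_{12}\wedge\bar\omega_{12}\]
span a square, acyclic for $\del$ and for $\delbar$. All the others are closed. So the fixed subcomplex satisfies the $\del\delbar$-Lemma, and it contains no $1$-forms.

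Let $\IZ/4$ also act on an elliptic curve $E$ by translations. Then $(E\times I)/(\IZ/4)$ is a $\del\delbar$-fourfold with trivial canonical bundle. Its Albanese map is the projection to $E/(\IZ/4)$. The fibre is $I$, which is not a $\del\delbar$-manifold since the holomorphic form $\omega_3$ is not closed.
\end{exam}

\subsection{Questions}
Every $\del\delbar$-surface is K\"ahler, and our examples of index two start in dimension five.

\begin{quest}
Is there a $\del\delbar$-manifold of dimension three or four with $\kappa=0$ whose Albanese map is not surjective?
\end{quest}

In index one, Theorem~\ref{thm: Albanese} gives the first part of Ueno's Conjecture~K \cite{Ueno} for $\del\delbar$-manifolds. Our arguments do not reach the other two parts.

\begin{quest}
Let $X$ be a $\del\delbar$-manifold with $\kappa(X)=0$ and $P_1(X)=1$. Does the general fibre of the Albanese map have Kodaira dimension zero? Is the Albanese map bimeromorphic to a fibre bundle?
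\end{quest}

\end{document}
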